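\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal geometric phase kickback in a damped qubit-oscillator system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A qubit that drives a damped oscillator through phase space gains a geometric phase and loses coherence. We find the highest visibility compatible with a given phase, duration and peak force, for any damping rate and temperature of a Markovian bath. The best drive that is insensitive to the state of the oscillator traces a Jacobi elliptic function, and we prove that it is the global optimum. We also solve the problem for a known displaced thermal state. Unlimited squeezing and linear ancillary modes improve the optimal dephasing exponent of closed paths by less than a factor of four, and by at most two under pure heating. The same drive is optimal for two-qubit geometric gates.
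\end{abstract}

\maketitle

An oscillator carried around a loop in phase space by a qubit-dependent force returns to the qubit a geometric phase~\cite{berry} fixed by the enclosed area. This effect underlies the entangling gates of trapped ions~\cite{gates}, and Vacanti {\it et al.}~\cite{vacanti} proposed it as a probe of mechanical resonators. For one back-and-forth pulse and a zero-temperature bath, they showed that a phase survives damping. That phase is proportional to the initial amplitude of the oscillator, and its fringes fade as the initial state gets hotter. Later work has designed forces that compensate for damping~\cite{muller} and has reduced decoherence through polychromatic driving~\cite{poly}, large detunings~\cite{jandura}, and numerical pulse optimization~\cite{valahu,huo}. Provably optimal pulses are known when the cost is the drive power~\cite{blumel}, and so are speed limits for geometric phases in unitary evolution~\cite{hornedal}. To our knowledge, however, the best possible trade-off between phase and decoherence has not been determined. Here we obtain it exactly. We give the optimal drive in closed form, prove that no waveform of the same duration and peak strength does better, and find how much can still be gained by Gaussian control of the oscillator.

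We use the model of Ref.~\cite{vacanti}, with an arbitrary waveform and a bath at arbitrary temperature. During a time $T$, in the frame rotating with the oscillator,
\begin{equation}
\hat H=\hbar|0\rangle\langle0|\otimes\hat F,\quad
\hat F=f\hat b^\dag+f^*\hat b,\quad |f(t)|\le\eta .
\label{H}
\end{equation}
Any detuning is absorbed in the phase of $f$. The bath adds to the master equation the term
\begin{equation}
\hat{\mathcal L}=(\nu+\kappa)\,\mathcal D[\hat b]+(\nu-\kappa)\,\mathcal D[\hat b^\dag],
\label{L}
\end{equation}
where $\mathcal D[\hat L]\rho=\hat L\rho\hat L^\dag-\{\hat L^\dag\hat L,\rho\}/2$. For an energy damping rate $\gamma$ and a thermal occupation $\bar n$, one has $\kappa=\gamma/2$ and $\nu=\kappa(2\bar n+1)$. We also allow $\kappa=0$ with $\nu>0$. This is the \emph{pure heating} model used for ions, in which $\nu$ is the heating rate.

The coherence of the qubit is known to sample the characteristic function of the oscillator, even with damping~\cite{tufarelli}. We rederive this fact in the form we need. Let each qubit state $|j\rangle$ exert a force $f_j$, and define the path $\xi_j$ by
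\begin{equation}
\dot\xi_j=\kappa\xi_j+if_j,\qquad \xi_j(T)=0 .
\label{path}
\end{equation}
The block $\rho_{jl}=\langle j|\rho|l\rangle$ obeys $\dot\rho_{jl}=-i(\hat F_j\rho_{jl}-\rho_{jl}\hat F_l)+\hat{\mathcal L}\rho_{jl}$. The displacement operator $\hat D(\xi)=e^{\xi\hat b^\dag-\xi^*\hat b}$ has the directional derivative $\partial_y\hat D=\{y\hat b^\dag-y^*\hat b,\hat D\}/2$, and it satisfies~\cite{notelin}
\begin{equation}
\begin{split}
-i(\hat D\hat F_j-\hat F_l\hat D)&=\partial_{-i(f_j-f_l)}\hat D+i\re[(f_j+f_l)^*\xi]\hat D,\\
\hat{\mathcal L}^\dag\hat D&=\partial_{-\kappa\xi}\hat D-\nu|\xi|^2\hat D .
\end{split}
\label{ident}
\end{equation}
If we set $\xi=\xi_j-\xi_l$ and differentiate $\Tr[\hat D(\xi)\rho_{jl}]$ in time, the derivative terms cancel by Eq.~(\ref{path}). Therefore
\begin{equation}
\begin{split}
\Tr\rho_{jl}(T)={}&\Tr[\hat D(\xi(0))\rho_{jl}(0)]\\
&\times\exp\int_0^T\!\big(i\re[(f_j+f_l)^*\xi]-\nu|\xi|^2\big)dt .
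\end{split}
\label{exact}
\end{equation}
For Eq.~(\ref{H}) we have $f_0=f$ and $f_1=0$. Let the qubit start in $|+\rangle$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, and let the oscillator have characteristic function $\chi$. The outcomes $|\pm\rangle$ then occur with probabilities $(1\pm e^{-\Gamma}\cos\theta)/2$, where
\begin{equation}
\begin{gathered}
e^{i\theta-\Gamma}=\chi(\xi(0))\,e^{i\theta_g-\nu N},\qquad N=\int_0^T|\xi|^2dt,\\
\theta_g=\int_0^T\re(f^*\xi)\,dt=\int_0^T\im(\xi^*\dot\xi)\,dt .
\end{gathered}
\label{area}
\end{equation}

Two features of Eq.~(\ref{area}) matter below. First, $\theta_g$ is twice the area swept by $\xi$, whatever the damping and the temperature. Second, the signal is independent of the state of the oscillator if and only if $\xi(0)=0$, that is, $\int_0^Tfe^{-\kappa t}dt=0$. We call such drives \emph{closed}. They have $\theta=\theta_g$ and $\Gamma=\nu N$. Refs.~\cite{vacanti,muller} impose instead $\int_0^Tfe^{+\kappa t}dt=0$, which cancels the final displacement of the oscillator but in general leaves a dependence on its initial state.

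As an example, take a thermal state of variance $V\ge1$ centered at $\alpha_0$, for which
\begin{equation}
\theta=\theta_g+2\im[\xi(0)\alpha_0^*],\qquad
\Gamma=\nu N+\tfrac12V|\xi(0)|^2 .
\label{thermal}
\end{equation}
The dissipative protocol of Ref.~\cite{vacanti} has $f=\pm\eta$, so $\xi$ moves on a line and $\theta_g=0$. Its phase vanishes at $\alpha_0=0$ and otherwise costs $\Gamma\ge V\theta^2/8|\alpha_0|^2$. A closed drive is free of both limitations.

We now minimize $\Gamma$ at fixed $\theta$, $T$ and $\eta$. The constraint on the force reads $|\dot\xi-\kappa\xi|\le\eta$, and we call paths that obey it, with $\xi(T)=0$, admissible. Fixing the area is not a convex constraint, so a stationary path need not be optimal. We use the maximum principle~\cite{control} only to suggest a candidate, and then compare the candidate directly with every admissible path.

For a multiplier $\lambda\ge0$, consider the Hamiltonian $h=\eta R+\kappa rp-\lambda r^2$, with $R=\sqrt{r^2+p^2}$. Its equations of motion, supplemented by an angle $\psi$, are
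\begin{equation}
\dot r=\kappa r+\frac{\eta p}{R},\quad
\dot p=2\lambda r-\kappa p-\frac{\eta r}{R},\quad
\dot\psi=\frac{\eta}{R}.
\label{flow}
\end{equation}
An orbit with $h=\varepsilon>0$ avoids $R=0$, so it is analytic and exists for all times. Take one with $r>0$ on $(0,T)$ and $r(T)=0$. The path $\xi_\star=re^{i\psi}$ is admissible, since it is generated by
\begin{equation}
f_\star=\eta\,e^{i\psi}(r-ip)/R,\qquad
\frac{d}{dt}\arg f_\star=\frac{2\varepsilon}{R^2}.
\label{drive}
\end{equation}
This drive has constant amplitude, so only its phase has to be modulated.

Let $\xi$ be any admissible path and put $c=p/r$. The number $\xi^*(\dot\xi-\kappa\xi)$ has modulus at most $\eta|\xi|$. Applying the Cauchy--Schwarz inequality to its real and imaginary parts gives
\begin{equation}
\im(\xi^*\dot\xi)+c\left(\frac12\frac{d|\xi|^2}{dt}-\kappa|\xi|^2\right)\le\frac{\eta R}{r}|\xi| .
\label{cs}
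\end{equation}
Eq.~(\ref{flow}) implies the Riccati equation $\dot c/2+\kappa c-\lambda=-\eta R/2r^2$. We multiply it by $|\xi|^2$, add it to Eq.~(\ref{cs}), and complete the square:
\begin{equation*}
\im(\xi^*\dot\xi)-\lambda|\xi|^2+\frac{d}{dt}\frac{c|\xi|^2}{2}
\le\frac{\eta R}{2}\left[1-\left(\frac{|\xi|}{r}-1\right)^2\right].
\end{equation*}
At $t=T$, $r$ vanishes linearly and $\xi$ at least linearly, so $c|\xi|^2\to0$. Integration yields
\begin{equation}
\theta_g-\lambda N-\frac{c|\xi|^2}{2}\bigg|_{t=0}\le\frac\eta2\int_0^TR\,dt .
\label{key}
\end{equation}
If $r(0)=\xi(0)=0$, the term at $t=0$ vanishes for the same reason. The path $\xi_\star$ saturates Eq.~(\ref{key}). Conversely, equality requires $|\xi|=r$, and equality in Eq.~(\ref{cs}) then fixes the rate of $\arg\xi$. Hence $\xi_\star$ is the only path that saturates the bound, up to a constant rotation.

For closed drives we need the orbits that leave $r=0$ and return to it. With $r'=dr/d\psi$, energy conservation and Eq.~(\ref{flow}) give
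\begin{equation}
\eta R+\kappa rp=\varepsilon+\lambda r^2,\qquad \kappa rR+\eta p=\eta r' .
\label{lin}
\end{equation}
We square both relations, subtract, and use $R^2-p^2=r^2$. Writing $\lambda+i\kappa=\Lambda e^{i\beta}$ and $\varepsilon_c=\eta^2/[2(\Lambda+\lambda)]$, we find
\begin{equation}
\begin{split}
\eta^2r'^2&=(\varepsilon+\lambda r^2)^2-\eta^2r^2+\kappa^2r^4\\
&=(\Lambda r^2-\varepsilon)^2+2(\Lambda+\lambda)(\varepsilon-\varepsilon_c)r^2 .
\end{split}
\label{quartic}
\end{equation}
For $\varepsilon<\varepsilon_c$, define $k\in(0,1)$ by $\varepsilon=k\eta^2/(\Lambda\ell^2)$, with $\ell=|1+ke^{i\beta}|$. This relation is monotonic in $k$. With $a=\varepsilon\ell/\eta$, the right side of Eq.~(\ref{quartic}) factorizes as $\varepsilon^2(1-r^2/a^2)(1-k^2r^2/a^2)$. The analytic solution starting at $r=0$ is therefore a Jacobi elliptic function of modulus $k$:
\begin{equation}
\xi_\star=a\,\sn(u,k)\,e^{i\ell u},\qquad 0\le u\le2K .
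\label{loop}
\end{equation}
Here and below, $K$, $E$ and $\Pi$ are the complete elliptic integrals~\cite{byrd}. Solving Eq.~(\ref{lin}) for $R$ gives the timing of the path,
\begin{equation}
\begin{gathered}
\frac\eta a\frac{dt}{du}=\frac{\ell R}{a}=\frac{1+k\cos\beta\,\sn^2u-\sigma\sn u\cn u\dn u}{1-\sigma^2\sn^2u},\\
\sigma=\kappa a/\eta=(k/\ell)\sin\beta .
\end{gathered}
\label{timing}
\end{equation}
The family has two free parameters. They are $k$ and $\beta\in(0,\pi/2]$ if $\kappa>0$, and $k$ and $a$ if $\kappa=0$, in which case $\beta=0$~\cite{notecircle}. The term containing $\cn u$ is odd about $u=K$ and drops out of the integrals over the loop. With $s=\sn^2u$ and $W=(1+ks\cos\beta)/(1-\sigma^2s)$, we obtain
\begin{equation}
\begin{gathered}
T=\frac{2a}{\eta}\int_0^KW\,du,\qquad \theta=2\ell a^2\,\frac{K-E}{k^2},\\
\Gamma=\frac{2\nu a^3}{\eta}\int_0^KsW\,du .
\end{gathered}
\label{front}
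\end{equation}

It remains to show that these loops cover every attainable phase. At fixed $\lambda$, the duration is continuous in $k$, tends to zero as $k\to0$, and diverges as $k\to1$. A loop of duration $T$ thus exists for every $\lambda\ge0$. By Eq.~(\ref{key}), it is the unique maximizer of $\theta-\lambda\Gamma/\nu$ among closed drives, up to rotation. The attainable pairs $(\theta,\Gamma)$ form a compact set~\cite{notecompact}, so the unique maximizing pair depends continuously on $\lambda$. At $\lambda=0$ it has the largest attainable phase, $\theta_{\max}$. Comparison with $f=0$ gives $\Gamma\le\nu\theta_{\max}/\lambda$. Hence $\Gamma\to0$ as $\lambda\to\infty$, and $\theta\to0$ because $\theta_g^2\le\eta^2TN$. Every intermediate phase occurs for some $\lambda$, and any other drive with that phase has a larger $\Gamma$. This proves our main result~\cite{notesign}.

\emph{For any damping and temperature, a closed drive of duration $T$ and peak force $\eta$ can produce a phase $\theta>0$ if and only if $\theta\le\theta_{\max}$. Each such phase is produced by a loop of the form (\ref{loop}). That loop is, up to rotation, the unique closed path of highest visibility, and its dephasing is given by Eq.~(\ref{front}).}

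The optimal loop does not depend on the temperature, which enters only through the prefactor $\nu$. The case $\lambda=0$, or $\beta=\pi/2$, gives the exact speed limit under damping:
\begin{equation}
\theta_{\max}=\frac{2\eta^2}{\kappa^2}\frac{K-E}{\sqrt{1+k^2}},\qquad
\kappa T=2\sigma\,\Pi(\sigma^2,k),
\label{speed}
\end{equation}
with $\sigma^2=k^2/(1+k^2)$. It crosses over from the isoperimetric value $\eta^2T^2/2\pi$ at $\gamma T\ll1$ to $\eta^2T/\gamma$ at $\gamma T\gg1$.

To compare protocols we use the ratio $Q=\eta^2T\Gamma/(\nu\theta^2)$. Let brackets denote averages over $u\in[0,K]$. We have $W^2\le\ell^2/(1-\sigma^2)$, $\sigma^2<1/2$ and $\langle s\rangle\ge1/2$~\cite{noteQ}, so the optimal loop satisfies
\begin{equation}
Q=\frac{\langle W\rangle\langle sW\rangle}{\ell^2\langle s\rangle^2}
\le\frac{1}{(1-\sigma^2)\langle s\rangle}<4 .
\label{Q}
\end{equation}
Moreover, $Q\to1$ as $T\to\infty$ at fixed $\theta$~\cite{noteQ}. Any phase can therefore be kicked back with visibility arbitrarily close to one. This holds for every state of the oscillator and every temperature, even when $\eta\ll\gamma$.

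For pure heating, $\ell=1+k$ and Eq.~(\ref{front}) reduces to~\cite{byrd}
\begin{equation}
\begin{split}
T&=\frac{2a}{\eta k}\big[(1+k)K-E\big],\\
\theta&=\frac{2a^2}{k^2}(1+k)(K-E),\\
\Gamma&=\frac{2\nu a^3}{3\eta k^3}\big[(1+k)(2+k)K-(2+3k+2k^2)E\big].
\end{split}
\label{heat}
\end{equation}
The limit $k\to0$ is the usual single circle, with duration $T_0=\sqrt{2\pi\theta}/\eta$ and dephasing $\Gamma_0=\nu\theta T_0/\pi$. Circles traversed any number of times have $Q=2$. So does the two-tone pulse $\xi\propto e^{2\pi it/T}-e^{4\pi it/T}$~\cite{poly}, when $\eta$ is taken as its peak force. By Eq.~(\ref{Q}), the elliptic loop has $Q<2$ for every $T>T_0$, and for long pulses it halves their dephasing. The gain sets in abruptly. Expanding in $k$ gives $T/T_0=1+3k^2/16+O(k^3)$ and $Q=2-3k/2+O(k^2)$, so that
\begin{equation}
\Gamma/\Gamma_0=1-\sqrt{3(T/T_0-1)}+O(T/T_0-1).
\end{equation}
At $k^2=1/2$, the tabulated values $K=1.8541$ and $E=1.3506$ give $T=1.10\,T_0$ and $\Gamma=0.61\,\Gamma_0$. A pulse that is $10\%$ longer thus removes $39\%$ of the dephasing. Ref.~\cite{valahu} optimized phase-modulated sequences against heating numerically and modeled them as circles centered on the origin, which amounts to $Q=1$. Eq.~(\ref{heat}) is the exact trade-off that this model approximates. The value $Q=1$ itself is never reached, because it would require $|\xi|$ to be constant.

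We next turn to a known thermal preparation, the setting of Ref.~\cite{vacanti}. Here the drive need not be closed, and $\theta$ and $\Gamma$ are given by Eq.~(\ref{thermal}). Suppose that an orbit of Eq.~(\ref{flow}) has $r>0$ on $[0,T)$ and satisfies
\begin{equation}
r(T)=0,\qquad p(0)=\frac{\lambda V}{\nu}\,r(0)-2|\alpha_0| .
\label{bc}
\end{equation}
Eq.~(\ref{key}) then gives, for every admissible path,
\begin{equation}
\begin{split}
\theta-\frac{\lambda\Gamma}{\nu}
&\le\frac\eta2\int_0^TR\,dt+|\alpha_0|\left(2|\xi(0)|-\frac{|\xi(0)|^2}{r(0)}\right)\\
&\le\frac\eta2\int_0^TR\,dt+|\alpha_0|\,r(0).
\end{split}
\end{equation}
Equality holds only for $\xi_\star$, rotated so that $\im[\xi_\star(0)\alpha_0^*]=|\alpha_0|r(0)$.

Such an orbit always exists. To see this, integrate backward from $(r,p)=(0,-\varepsilon/\eta)$ at $t=T$, and let $\varepsilon_T$ be the largest energy whose loop lasts $T$. For $\varepsilon>\varepsilon_T$ we have $r>0$ on $[0,T)$. Indeed, below $\varepsilon_c$ the loop lasts longer than $T$, while for $\varepsilon\ge\varepsilon_c$ Eq.~(\ref{quartic}) shows that $r$ never turns back. The mismatch $p(0)-\lambda Vr(0)/\nu+2|\alpha_0|$ is continuous in $\varepsilon$. It is positive at $\varepsilon_T$, where $r(0)=0$ and $p(0)>0$. It tends to $-\infty$ as $\varepsilon\to\infty$, because $r\le\eta T$ and $|\dot p+\kappa p|\le2\lambda\eta T+\eta$. It therefore has a zero. The continuity argument in $\lambda$ now applies as before, since $\Gamma\to0$ also forces $\xi(0)\to0$.

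\emph{For every $V$ and $\alpha_0$, each attainable phase $\theta>0$ is thus produced with the highest visibility by an arc of Eq.~(\ref{quartic}) that obeys Eq.~(\ref{bc}).} The optimal arc combines the area phase with the amplitude-dependent phase of Ref.~\cite{vacanti}. It is open even when $\alpha_0=0$, so knowing the preparation always gives a strict improvement over the closed loop.

We now ask whether control of the oscillator itself can do better. Parametric driving speeds up geometric gates~\cite{ge}, but particular squeezing sequences have been found to amplify the noise as well~\cite{ge,tiwari}. Let $\hat b$ be the first of any finite number of modes. We keep Eqs.~(\ref{H}) and (\ref{L}) and add any time-dependent quadratic Hamiltonian and any Lindblad operators linear in the modes, all independent of the qubit. The derivation of Eq.~(\ref{exact}) carries over to a multimode displacement $\hat D(\Xi)$. The added terms change the linear drift of $\Xi$ and can only increase the decay rate~\cite{notelin}. With $\xi$ the first component of $\Xi$, we still have $\theta_g=\int\re(f^*\xi)\,dt$ and $\Gamma\ge\nu\int|\xi|^2dt$. The Cauchy--Schwarz inequality gives
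\begin{equation}
\Gamma\ge\frac{\nu\,\theta_g^2}{\int_0^T|f|^2dt}\ge\frac{\nu\,\theta_g^2}{\eta^2T}
\label{gauss}
\end{equation}
for every initial state. Closed drives assisted by single-mode squeezing approach this bound arbitrarily closely for any $T$~\cite{notesq}, so it is the exact limit of Gaussian control. Comparison with Eq.~(\ref{Q}) leads to our last result.

\emph{Whenever $\theta\le\theta_{\max}$, unlimited Gaussian control lowers the optimal dephasing of closed drives by the factor $Q$ and no more. This factor is below four, is at most two for pure heating, and tends to one for long pulses.} If the qubit also dephases on its own at a rate $\Gamma_2$, the total exponent is at least $2|\theta_g|\sqrt{\nu\Gamma_2}/\eta$ for any duration. The inverse-square-root scaling with cooperativity, known for specific pulses~\cite{jandura}, therefore holds for all Gaussian schemes.

These results apply directly to entangling gates. Replace $|0\rangle\langle0|$ in Eq.~(\ref{H}) by $\hat S=(\hat Z_1+\hat Z_2)/2$, with eigenvalues $S_j$. By Eq.~(\ref{exact}), a closed drive multiplies each coherence by $\exp[i(S_j^2-S_l^2)\theta-(S_j-S_l)^2\Gamma]$. This is the gate $e^{i\theta\hat S^2}$, with process fidelity $(3+4e^{-\Gamma}+e^{-4\Gamma})/8$. The loop (\ref{loop}) thus has the highest fidelity of all closed drives with the same $\theta$, $T$ and $\eta$, at any noise strength. For pure heating and to first order in $\nu$, it remains optimal when the two qubits may be driven independently~\cite{noteind}.

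In summary, we have determined the exact trade-off between geometric phase, visibility, duration and force for a qubit coupled to a damped oscillator. The optimal drive needs only the chirp in Eq.~(\ref{drive}), so it requires the same phase control as the proposal of Ref.~\cite{vacanti} and as phase-modulated ion gates~\cite{valahu}. For a mechanical resonator with $\eta=\gamma$ and $\bar n=100$, a state-independent phase $\pi$ at visibility $1/e$ requires $T\gtrsim10^3/\eta$ under any Gaussian control, and the elliptic loop essentially meets this bound. Our proofs assume the rotating-wave Markovian model of Eqs.~(\ref{H}) and (\ref{L}). They do not cover squeezed reservoirs or heralding~\cite{beyond}, or non-Gaussian control. Finite rise times and robustness to miscalibration restrict the set of allowed drives. Our bounds remain valid under such restrictions, but they need not be attained.

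\begin{thebibliography}{}
\bibitem{notelin} The first identity follows from $[\hat F_j,\hat D]=2\re(f_j^*\xi)\hat D$. For the second, any $\hat L$ linear in the modes has $[\hat L,\hat D]=z\hat D$, with $z$ a real-linear function of the displacement. Then $\mathcal D[\hat L]^\dag\hat D=\{z^*\hat L-z\hat L^\dag,\hat D\}/4-|z|^2\hat D/2$, which is a directional derivative of $\hat D$ plus a decay term. For $\hat L=\hat b$ and $\hat L=\hat b^\dag$ it equals $(\mp\partial_\xi-|\xi|^2)\hat D/2$. A quadratic Hamiltonian maps displacements to displacements and contributes only a directional derivative.
\bibitem{notecircle} If $\lambda=\kappa=0$, then $R=\varepsilon/\eta$ is constant and $\varepsilon_c=\infty$. The loop is the circle $k=0$, $\ell=1$, of diameter $a=\varepsilon/\eta$, and its duration $\pi a/\eta$ takes every positive value.
\bibitem{notecompact} The set $|f|\le\eta$ is weakly compact in $L^2[0,T]$. Weak convergence of $f$ implies uniform convergence of $\xi(t)=-i\int_t^Tf(t')e^{-\kappa(t'-t)}dt'$. It therefore implies convergence of $\xi(0)$, $N$ and $\theta_g=\int\re(f^*\xi)\,dt$.
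\bibitem{notesign} Reflecting the path reverses $\theta$ and preserves $\Gamma$; in Eq.~(\ref{thermal}) one reflects about the direction of $\alpha_0$. Scaling $f$ down takes $\theta$ continuously to zero and lowers $\Gamma$. The least $\Gamma$ is thus even in $\theta$ and increasing in $|\theta|$, and a phase specified modulo $2\pi$ is best realized with $|\theta|\le\pi$.
\bibitem{noteQ} $W$ is largest at $s=1$, and $1-\sigma^2=(1+k\cos\beta)^2/\ell^2$. This gives the bound on $W$. Since $\ell^2\ge1+k^2$, we have $\sigma^2\le k^2/(1+k^2)$. With $\sn u=\sin x$, the weight $du/dx=(1-k^2\sin^2x)^{-1/2}$ increases with $s$, so $\langle s\rangle\ge1/2$, strictly if $k>0$. Finally, $\theta\ge a^2K$ and $\eta T\le4\sqrt2\,aK$. As $T\to\infty$ at fixed $\theta$, these force $a\to0$ and $K\to\infty$, hence $\sigma\to0$ and $\langle s\rangle=(K-E)/(k^2K)\to1$. Eq.~(\ref{Q}) and the bound $Q\ge1$, which follows from $\theta_g^2\le\eta^2TN$, then give $Q\to1$.
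\bibitem{notesq} The Hamiltonian $i\hbar(g\hat b^{\dag2}-g^*\hat b^2)/2$ adds $g\xi^*$ to $\dot\xi$. Take $g=0$ with $f=-i\eta$ on $[0,\tau]$ and $f=i\eta$ on $[T-\tau,T]$. These intervals connect $\xi=0$ to small positive values. In between, take $f=\eta$ and $g=(\dot\xi-\kappa\xi-i\eta)/\xi$, which imposes any smooth positive path $\xi(t)$ joining those values. Choose a path that is constant apart from short ramps, with its height set by $\eta\int_\tau^{T-\tau}\xi\,dt=\theta$. As $\tau$ and the ramps shrink, $\Gamma\to\nu\theta^2/(\eta^2T)$.
\bibitem{noteind} For $\hat H=\hbar(\hat Z_1\hat F_1+\hat Z_2\hat F_2)/2$ with $|f_{1,2}|\le\eta$, the four forces are $\pm f_+$ and $\pm f_-$, where $f_\pm=(f_1\pm f_2)/2$ and $|f_+|^2+|f_-|^2\le\eta^2$. For $\kappa=0$ and closed paths, the cross terms in the phase of Eq.~(\ref{exact}) integrate to zero. The gate angle is then $\theta_g[\xi_+]-\theta_g[\xi_-]$, and the process infidelity is $\nu(N[\xi_+]+N[\xi_-])$ to first order. These equal $\theta_g$ and $\nu N$ for the vector path $(\xi_+,\xi_-^*)$, whose speed is at most $\eta$. Eqs.~(\ref{cs}) and (\ref{key}) hold unchanged for vector paths.
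\end{thebibliography}

\end{document}
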